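# Adaptive Group Testing within One Test of the Counting Bound by Almost Instantaneous Search

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, to within one test, the worst-case number $M(d,n)$ of adaptive group tests needed to find $d$ defectives among $n$ items in the sparse regime. The best general upper bounds so far exceed the counting bound $\lceil\log_2\binom nd\rceil$ by a term linear in $d$. We prove that $M(d,n)\le\lceil\log_2\binom nd+o(1)\rceil$, uniformly for $d\le n\,2^{-(\log_2 n)^{4/5}}$. This range includes $d\le n^{\theta}$ for every fixed $\theta<1$, and the counting bound is exact for almost all $n$ in it. The strategy borrows two ideas from $N$-bit-delay almost instantaneous source codes. The unused fraction of a test is carried forward, and virtual costs reduce the design of the whole strategy to separate choices for single tests.

## 1 Introduction

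Group testing identifies a few defective items by testing sets of items. A test is positive if the set contains a defective and negative otherwise. In the combinatorial adaptive problem, exactly $d$ of $n$ items are defective, and each test may depend on earlier answers. The least number of tests that always suffices is denoted by $M(d,n)$. Determining it is the basic open problem of this model [1, 2]. Counting answer sequences gives $M(d,n)\ge\lceil\log\binom nd\rceil$, with logarithms to base 2.

The classical strategies find a positive set and bisect it [3]. In this way Hwang [4] obtained $M(d,n)\le\log\binom nd+d$. Allemann [5] used overlapping tests to reduce the excess to $0.255d+\frac12\log d+O(1)$, with $0.187$ in place of $0.255$ when $n\ge38d$. These results give the leading term for sparse defectives, but lose a constant fraction of a test on each one.

More is known for two defectives. Chang and Hwang [6] attained the counting bound when the two lie in given disjoint sets. Deppe and Lebedev [7] showed that $t$ tests suffice for $(1-o(1))2^{(t+1)/2}$ items. Nevertheless, $M(2,n)$ exceeds the counting bound for infinitely many $n$ [8]. For the related problem of sorting, Sergeev [9] reduced a linear excess to a sublinear one.

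Huffman codes suffer a similar rounding loss on each symbol. Almost instantaneous fixed-to-variable-length (AIFV) codes [10] reduce it by switching among code trees. In the $N$-bit-delay AIFV codes of Sugiura, Nishino, Yasuda, Kamamoto and Moriya [11], a *mode* describes the code space passed to the next tree. A *virtual cost* for each mode lets the trees be designed separately.

Our aim is to remove the loss in group testing by the same means. The mode is stored in the location of another defective, which extends the two-set search of [6]. Further defectives are used to balance tests to accuracy $n^{-2}$, by Prouhet's construction of equal power sums [12]. The total loss over all $d$ defectives is then $o(1)$, apart from one final rounding.

Section 2 fixes notation. Section 3 states the result and decomposes the problem by virtual costs. Section 4 develops the almost instantaneous tests, and Section 5 assembles the strategy. Section 6 evaluates its cost.

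## 2 Preliminaries

Throughout, $n$ is sufficiently large. Asymptotic estimates are uniform in $d$ and in the answers received. The parameters are as follows.

- $\ell=\log n$, $\lambda=\ell^{4/5}$, $J=\lceil\ell^{1/4}\rceil$, $K=\lceil\ell\rceil$.
- $\rho=2^{-\lambda/2}$, $Q=2^{\lfloor\lambda/4\rfloor}$, $\Delta=2^{4J}$.
- $k_*=\lceil10\ell/\lambda\rceil$, $L=10K2^{k_*}$, $B=4KL$.
- $Z=5B\Delta Q$, $\zeta=\rho Z$.

They satisfy
$$\ell,\,k_*,\,B=2^{o(J)},\qquad J^3=o(\lambda),\qquad \zeta=2^{-\lambda/4+O(J)}.$$

We add $\lceil2/\rho\rceil$ *dummy* items to the $n$ *real* ones. They are good and are left out of physical tests, but our bookkeeping treats them as unknown. We use these terms.

- A set is *contaminated* if it contains a defective, and *clean* otherwise.
- The *state* is the family of all sets, of any size, consistent with the answers so far.
- An item is *cleared* once it has been in a negative test.
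- A *clause* is a minimal set known to be contaminated. A one-item clause is an *identified* defective.
- A *cell* is a larger clause that is disjoint from all other clauses. Its items are kept in a fixed order.
- A state is *flat* if all its clauses are disjoint.
- The *pool* consists of the uncleared items in no clause.

## 3 Testing problem

### 3.1 Statement of the result

**Theorem 1 (Optimality within one test).** *For all sufficiently large $n$ and all $1\le d\le n\,2^{-(\log n)^{4/5}}$,*
$$\left\lceil\log\binom nd\right\rceil\le M(d,n)\le\left\lceil\log\binom nd+\varepsilon_n\right\rceil,\qquad \varepsilon_n=2^{-\frac12(\log n)^{1/4}}.$$

**Corollary 1 (Exact value for almost all $n$).** *Uniformly for $1\le d\le N2^{-(\log N)^{4/5}}$, we have $M(d,n)=\lceil\log\binom nd\rceil$ for all but $o(N)$ integers $n\in[N,2N]$.*

Both are proved in Section 6. By [8], the term $\varepsilon_n$ cannot be deleted.

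### 3.2 Weights of states

For a power series $H$, let $w(H)$ be the coefficient of $z^d$ in $H(z)/(1-z/\rho)$. A state $\mathcal S$ has the polynomial $H=\sum_{X\in\mathcal S}z^{|X|}$ and the *weight*
$$W(\mathcal S)=w(H)=\sum_{X\in\mathcal S,\ |X|\le d}\rho^{|X|-d}.$$
The *probability* of an event means its share of this weight. The actual defective set is not random. It has weight 1, so answers of weight zero never occur and are ignored. Every positive weight is at least 1.

Let $n'=n+\lceil2/\rho\rceil$. Since $d/n\le\rho^2$, the initial weight is
$$W_0=\sum_{i=0}^d\binom{n'}{d-i}\rho^{-i}=(1+O(\rho))\binom{n'}d=(1+O(\rho))\binom nd.\tag{1}$$

Give power series the submultiplicative norm $\|F\|=\sum_i|F_i|\rho^i$. If $H$ has nonnegative coefficients, then $w(zH)\le\rho\,w(H)$. Hence
$$|w(FH)-w(H)|\le\|F-1\|\,w(H).\tag{2}$$

**Lemma 1 (Product model).**

a. *A set of $s$ pool items is contaminated with probability at most $\rho s$.*

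b. *Select cells of total size at most $Z$. Up to a factor $1+O(\zeta)$ on every event, the positions of their first defectives are uniform, mutually independent, and independent of all items outside these cells. With probability $1-O(\zeta)$, each selected cell has exactly one defective.*

*Proof.* For a, apply (2) with $F=(1+z)^s$. The clean probability is at least $(1+\rho)^{-s}\ge1-\rho s$.

For b, let there be $r$ selected cells. Fix the outside items, with $k$ of them defective, and fix the first defective in each cell. This event has polynomial $z^{k+r}(1+z)^s$ for some $s\le Z$. By (2), its weight is $(1+O(\zeta))w(z^{k+r})$. The part with no further defective has weight $w(z^{k+r})$. ∎

In particular, narrowing down the first defectives of some cells changes probabilities outside them only by a factor $1+O(\zeta)$. We call this property *stability*.

### 3.3 Decomposition by virtual costs

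We will construct a program with three kinds of steps.

- A *split of accuracy $e\le2^{-J}$* offers, for every $\tau\in[0.498,0.502]$, a test that is negative with probability within $e$ of $\tau$.
- A *coarse step* is a short adaptive sequence of tests. Each outcome reached after $i\ge1$ tests has probability at most $(1+2^{1-J})2^{-i}$.
- A *final step* finds the defective set within $\lceil\log W\rceil$ tests, where $W$ is the current weight.

A *configuration* consists of the state and the program variables. Every non-final step reduces the weight by a constant factor, so we can define costs by backward induction:
$$C=\begin{cases}0&\text{at a final step},\\ 2^{2-J}+\max C'&\text{at a coarse step},\\ 3e+\frac12(C^-+C^+)&\text{at a split}.\end{cases}\tag{3}$$
Here $C'$ ranges over the costs of the outcomes. The values $C^-$ and $C^+$ are the largest costs after a negative and a positive answer, each maximized over all offered tests.

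**Lemma 2 (Test-wise design).** *Suppose all costs are at most $10^{-3}$. If $t$ is an integer and $W(1+C)\le2^t$, then $t$ further tests suffice.*

*Proof.* Use backward induction. A final step is immediate. After a coarse step with $i$ tests, the new values satisfy $W'(1+C')\le2^{-i}W(1+C)$.

At a split, choose $\tau=(1+C^+)/(2+C^-+C^+)$. For either answer,
$$\frac{W'(1+C')}{W}\le\frac{(1+C^-)(1+C^+)}{2+C^-+C^+}+1.001e\le\frac{1+C}{2}.$$
So the hypothesis is preserved with the remaining number of tests. That number stays nonnegative because $W'\ge1$. ∎

It remains to build a program whose costs are all $2^{-J+o(J)}$.

## 4 Almost instantaneous tests

### 4.1 Balancing a test

A *chain* is a nested family of sets whose clean probabilities decrease from at least $0.51$ to at most $0.49$, in steps of at most $2^{-3.5J}$. Every split is made along a chain. In *coarse operation* we test the member whose clean probability is nearest to $\tau$. In *fine operation* we also add items from a tuner.

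A *tuner* consists of $L$ cells, disjoint from the chain, that initially have a common size $a\in[Q,4Q]$. For each test we choose integers
$$a-\Delta-k_*2^{-3J}a\ \le\ a_l\ \le\ a-\Delta\qquad(1\le l\le L).\tag{4}$$
The test includes all uncleared items of cell $l$ except its last $a_l$. We then replace $a$ by $\min_l a_l$.

The items of a cell that are included for the first time form an *increment*. By (4), its size is between $\Delta$ and $2^{-3J+o(J)}Q$. Increments remain *pending* until a negative answer clears all of them.

The *nominal state* is obtained by deleting the pending increments of the current tuner from the positive tests. All procedures, including the definition of their chains, work with the nominal state. Accuracy always refers to the true state.

Section 4.3 ensures that a tuner serves at most $B\ell^2$ tests, with at most $2J+1$ consecutive positive answers. In particular, $a\ge Q/2$ throughout.

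**Lemma 3 (Accuracy of a tuner).** *In fine operation, a split along any chain can be made with accuracy $n^{-2}$. In either operation, the chosen member of the chain has nominal clean probability in $[0.495,0.505]$.*

*Proof.* Coarse operation is immediate. For fine operation we use induction on the tests, in three steps.

a. The pending increments have little effect.

b. The tuner provides switches of all required magnitudes.

c. A greedy setting of the switches reaches the target.

**a.** Let $\mathcal N$ be the nominal state, and let $\mathcal N_0$ be the state before the first pending test. By induction,
$$W(\mathcal N)\ge0.49^{2J+1}W(\mathcal N_0).$$
Let $\mathcal E\subseteq\mathcal N_0$ be the event that some pending increment is contaminated. Lemma 1 gives $W(\mathcal E)\le2^{-3J+o(J)}W(\mathcal N_0)$. Therefore
$$W(\mathcal E)=o(W(\mathcal N)).\tag{5}$$
The true state lies between $\mathcal N$ and $\mathcal N\cup\mathcal E$, so its weight is $W=(1+o(1))W(\mathcal N)$.

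**b.** Take $k\le k_*$ and positive integers $s_1,\dots,s_k\le2^{-3J}a$. Consider the $2^k$ numbers
$$a-\Delta-\sum_{i\in I}s_i,\qquad I\subseteq\{1,\dots,k\}.$$
A *switch* occupies $2^{k-1}$ cells. It assigns them, as their values $a_l$, either the numbers with $|I|$ even or those with $|I|$ odd. Put
$$\delta=(k-1)!\,s_1\cdots s_k/a^k.$$
We claim that flipping the switch changes the natural logarithm of the weight of the negative answer by $(1+o(1))\delta$, in a fixed direction, whatever the other settings are.

After a negative answer, a tuner cell of size $t$ contributes the factor $tz\,g_t(z)$ to the polynomial of the state, where
$$g_t(z)=\frac{(1+z)^t-1}{tz}.$$
For a smooth function $\phi$,
$$\sum_I(-1)^{|I|}\phi\Big(a-\Delta-\sum_{i\in I}s_i\Big)=\int_{\prod_i[0,s_i]}\phi^{(k)}\Big(a-\Delta-\sum_i y_i\Big)\,dy.\tag{6}$$
For $\phi(t)=\ln t$, this equals $(-1)^{k-1}(1+o(1))\delta$.

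For complex $t$, the $i$-th coefficient of $g_t$ is a polynomial in $t$ of modulus at most $(|t|+1)^i$. Thus $\|g_t-1\|\le1/4$ for $|t|\le1/(10\rho)$. On this disc, $\ln g_t$ is analytic in $t$ and has norm at most 1. Cauchy's estimate bounds its $k$-th derivative on $[0,4Q]$ by $k!(20\rho)^k$.

For $\phi(t)=\ln g_t$, the norm of (6) is therefore at most $k(20\rho a)^k\delta=o(\delta)$. So the ratio $F$ of the two products of factors $g_t$ satisfies $\|F-1\|=o(\delta)$. Now (2) proves the claim.

Next, for every integer $i\in[3J,2K+1]$ there is a switch with $2^{-i-1}<\delta\le2^{-i}$. Take the least $k$ with $(k-1)!/a^k\le2^{-i}$. It is at most $k_*$, because $k_*\log(a/k_*)\ge(2.5-o(1))\ell$. Start from $s_1=\dots=s_k=1$ and double the entries one at a time, within their allowed range.

The largest value reached exceeds $(k-1)!\,2^{-(3J+1)k}$. For $k=1$ this is at least $2^{-i-1}$. For $k\ge2$ it exceeds $(k-2)!/a^{k-1}$, which exceeds $2^{-i}$ by minimality. Hence some value reached lies in the required interval.

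We install five switches for each $i$, which needs at most $L$ cells. The remaining cells receive $a_l=a-\Delta$.

**c.** Put every switch in its heavier position. By Lemma 1, including the tuner multiplies the nominal clean weight of every chain member by a common factor $1-o(1)$, up to an error $1+O(\zeta)$.

Choose the last member whose negative weight is at least $\tau W$. Its nominal clean probability is $\tau+o(1)$. The natural logarithm $\gamma$ of the ratio of its negative weight to $\tau W$ lies in $[0,2^{-3J}]$.

Visit the switches in order of increasing $i$, and flip each one if this keeps $\gamma\ge0$. Suppose $\gamma\le2.2\cdot2^{-i}$ before class $i$. Each flip in this class subtracts between $0.49\cdot2^{-i}$ and $1.1\cdot2^{-i}$. So one of the five flips is refused, and afterwards $\gamma\le1.1\cdot2^{-i}$. After the last class, $\gamma\le0.55n^{-2}$, which gives the stated accuracy. ∎

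### 4.2 Asking an unbalanced question

The procedure $\mathrm{Ask}(S)$ decides whether a set $S$ is contaminated. It requires this event to have probability $x_0\le0.27$.

It borrows a cell $R$ of size between $\sqrt Q$ and $\Delta Q$, disjoint from $S$ and from the tuner. We call $R$ the *reservoir* and cut it into $2^{6J}$ consecutive *units* of nearly equal size. Prefixes below consist of whole units.

The *mode* is a pair $(R',R)$, where $R'$ is a prefix of $R$. It records that $R$ is contaminated, and that $R'$ is contaminated if $S$ is clean. Initially $R'=R$. In the product model, $S$ and $R'$ are contaminated with probabilities
$$x=\frac{x_0|R|}{x_0|R|+(1-x_0)|R'|},\qquad u=\frac{1-x}{1-x_0}.\tag{7}$$

**Procedure 1 ($\mathrm{Ask}(S)$ in fine operation).** Repeat the applicable step.

a. If $x\le0.48$, split along the sets $S\cup Y$, with $Y$ a prefix of $R'$. On a negative answer, return "clean". On a positive answer, replace $R'$ by $Y$.

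b. If $x>0.48$, split along the prefixes $Y$ of $R$. On a positive answer, replace $(R',R)$ by $(R'\cap Y,Y)$. On a negative answer, delete $Y$ from both sets, and return "contaminated" if $R'$ has become empty.

On return, the reservoir is again a cell of at least one unit. The last answer is negative, so nothing of the current tuner is pending.

Section 4.3 limits a call to $2J+1$ steps. During these steps, a given unit holds the first defective with probability at most $2^{1-6J}/0.49^{2J+1}$. Hence the families used are chains.

Call a test *exempt* if it is a step b with $u\ge0.49$. In every other step, a negative answer ends the call.

Two exempt tests never follow each other. After a positive exempt test, $u\ge0.49/0.51$, so $x<0.3$. Before any exempt test, $1-u\ge1-0.52/0.73>0.28$. A negative answer that does not end the call raises $1-u$ above $0.28/0.51$, so $u<0.49$.

Coarse operation uses a different implementation.

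**Lemma 4 (Coarse question).** *$\mathrm{Ask}(S)$ can be performed as a single coarse step, which leaves the reservoir as a cell of at least one unit.*

*Proof.* First regard the reservoir as $[0,1]$, with a uniform first defective and arbitrary cut points. The cases "$S$ clean" and "$S$ contaminated" have masses
$$m_0=(1-x_0)|R'|,\qquad m_1=x_0|R|.$$
Let $m_*=x_0|R\setminus R'|$. After $i$ tests we maintain $m_0+m_1\le2h$, where $2h=(1+2^{-J})2^{-i}$. Define the slack as $1-(m_0+m_1)/(2h)$. Apply the first case that holds.

1. If $m_0,m_1\le h$, test $S$ and stop.
2. If $m_0>h$, test $S\cup Y$, where the prefix $Y\subseteq R'$ gives negative mass $h$.
3. If $m_*\ge h$, test the prefix $Y\supseteq R'$ that gives negative mass $h$.
4. Otherwise, test the prefix $Y\subseteq R'$ that gives negative mass $\max\{m_*,(m_0+m_1)/2\}$.

Stop as soon as the status of $S$ is known. In cases 2 and 3, a negative answer stops the process and a positive answer doubles the slack.

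In case 4 both masses are at most $h$, and no continuing outcome reduces the slack. A positive answer gives $R'=R$, so case 1 or 2 comes next. Moreover, $m_1>h>m_0$ gives
$$m_*=m_1-\frac{x_0}{1-x_0}\,m_0>h/2,$$
so a continuing negative answer leads to case 3.

The slack starts at $2^{-J-1}$ or more and doubles at least every second test. Case 1 applies once it reaches $1/2$. Hence there are at most $2J+2$ tests.

Each outcome specifies the status of $S$ and an interval for the first defective. Rounding all cut points down to unit boundaries changes its mass by $O(2^{-6J})$. By Lemma 1, an outcome at depth $i$ then has probability at most $(1+2^{1-J})2^{-i}$. ∎

### 4.3 Recovery from a long run

The program runs in *epochs*. Each epoch except the initial one starts in fine operation with $K$ unused tuners.

**Rule 1 (Interruption).** After a test in fine operation, run Procedure 2 if any of the following holds.

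a. The last $J$ non-exempt tests made with the current tuner were all positive.

b. The epoch has borrowed a reservoir at least $BJ^2$ times.

c. The epoch has made $B\ell^2$ tests.

This rule gives the limits assumed in Sections 4.1 and 4.2. The epoch *fails* in cases b and c, or at its $K$-th interruption.

**Procedure 2 (Recovery).**

a. Retire the tuner. If the epoch has failed, use coarse operation for the rest of it. Otherwise take the next tuner.

b. Apply $\mathrm{Ask}$ to the pending increments of the retired tuner, oldest first, and stop if one is contaminated. In that case, reset the interrupted program to just before the test that introduced this increment. The epoch's counters and the changes made in step a are kept.

c. If the interrupted program is now in the loop of Procedure 1, complete that call as follows.

- If $x\le x_0+1/(100K)$, call $\mathrm{Ask}(S)$ with another reservoir.
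- Otherwise, cut $R'$ into $1000K$ nearly equal consecutive pieces and ask about them in order. If all are clean, $S$ is contaminated. If one is contaminated, it becomes a cell. Then stop asking about pieces and call $\mathrm{Ask}(S)$ afresh.

Recoveries may be nested, to depth at most $K$. Inner calls use only later tuners and reservoirs that are not already in use. Besides answering their question, they only narrow down first defectives in those cells. So stability applies to the interrupted computation.

Step b restores an exact description of the state. If all increments are clean, the nominal answers were correct. If one is contaminated, it becomes a cell of at least $\Delta$ items. The tests containing it then carry no further information, while the earlier nominal answers were correct. A reset undoes at most $2J+1$ tests and never undoes a completed call of $\mathrm{Ask}$.

All these calls satisfy the requirement $x_0\le0.27$:

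- Calls made in Section 5 have $x_0\le1/4$.
- In step b, the current state contains $\mathcal N\setminus\mathcal E$ and the event asked about lies in $\mathcal E$, up to the changes covered by stability. So $x_0=o(1)$ by (5).
- When pieces are used, (7) gives $1-u\ge x-x_0>1/(100K)$. Given that the earlier pieces are clean, each piece is contaminated with probability at most $0.11$.
- A repeated call of $\mathrm{Ask}(S)$ raises $x_0$ by at most $1/(100K)+O(\zeta)$, and this happens at most $K$ times.

Finally, one borrowing divides the size of a reservoir by at most $2^{7J}$, even if step c is used.

## 5 Strategy construction

### 5.1 Outline

A *kit* has $2B$ cells. Half are *supply cells*, of sizes in $[Q,\Delta Q]$. The others have sizes in $\{Q,2Q,3Q,4Q\}$. Since $B=4KL$, the latter include $KL$ cells of equal size, which form $K$ tuners.

Epoch $g\ge1$ takes its tuners and reservoirs from kit $g$. It first *finishes* every cell of kit $g-1$, if $g\ge2$. It then *acquires* kit $g+1$, supply cells first. Epoch 0 acquires kit 1 in coarse operation and uses that kit's own supply cells as reservoirs.

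At most two kits exist at once, so their total size is below $Z$. As a reservoir we take any supply cell that is not in use and has at least $Q^{3/4}$ items. Section 5.4 shows that one always exists.

Both acquisition and finishing use the following fact.

**Lemma 5 (Bisection).** *Let a cell consist of $m>\Delta$ equal blocks, each of at most $Q$ items. Its prefixes of whole blocks form a chain. A split leaves at least $\Delta/5$ blocks, and a positive answer leaves at most $0.51m$.*

*Proof.* Let $W_i$ be the weight of the event that the first defective is in block $i$. By (2), $W_{i+1}\le W_i\le e^{\rho Q}W_{i+1}$. Since $\rho Q\Delta=o(1)$, every block has probability at most $2/\Delta$. This gives the chain property and the lower bound. The upper bound follows because the $W_i$ are nonincreasing. ∎

### 5.2 Acquiring a cell

In a flat state, let $j$ be $d$ minus the number of clauses. Positive weight implies $j\ge0$. Call a real item *open* if it is neither cleared nor identified.

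**Procedure 3 (Acquisition).**

a. If $j=0$, or if at most $Z$ items are open, go to the closing procedure of Section 5.4.

b. Order the pool with the dummies last, and cut it into blocks of $Q$ items, leaving any remainder aside. Split along the prefixes. On a negative answer, return to a.

c. Bisect the new cell until it has at most $\Delta$ blocks. In fine operation, then call $\mathrm{Ask}(\emptyset)$ to dispose of the pending increments.

d. If the cell is not meant as a supply cell, then while it has $m\ge5$ blocks, ask about its first $\lfloor m/5\rfloor$ blocks. Keep these blocks if they are contaminated, and the others if not.

At step a, the state is flat and nothing is pending. We check that step b uses a chain.

Suppose some dummy has been cleared or placed in a kit. Dummies come last, so at that time all open items lay in the kits. From then on at most $Z$ items are open. Hence step b is reached only when all dummies are in the pool and $j\ge1$.

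By (2), a flat state with $f$ pool items has weight $1+O(\zeta)$ times the product of its cell sizes times
$$\sum_{i\le j}\binom fi\rho^{i-j}.$$
This sum is at least $3\rho^{-j}$ for $f\ge2/\rho$, and is $(1+o(1))\rho^{-j}$ for $f<Q$. So the longest prefix is clean with probability at most $1/3+o(1)$. By Lemma 1, consecutive clean probabilities differ by at most $\rho Q$.

Step d makes $O(J)$ calls, each with $x_0\le1/5+o(1)$.

### 5.3 Finishing a cell

Finishing a cell means identifying a defective in it. A cell of two items is an obstacle, because each item may be defective with probability above $1/2$. Adding items to a test cannot correct this. We avoid such cells by making one item more likely than the rest.

An *attempt* on an item $c$ borrows a reservoir and performs step a of Procedure 1 twice with $S=\{c\}$, stopping at a negative answer. A negative answer clears $c$. After two positive answers, the attempt *succeeds*. The mode is then left in place, and its reservoir stays in use until the status of $c$ is known.

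Attempts are made only on items of probability at most $0.01+o(1)$. Each positive answer therefore multiplies $|R'|$ by a factor in $[0.479,0.51]$. In the product model, success multiplies the relative weight of $c$ by
$$|R|/|R'|\in[3.8,4.4].\tag{8}$$

**Procedure 4 (Finishing a cell $A$ of at least $\Delta$ items).** Initially there is no *anchor*.

a. Bisect $A$, with single items as blocks, until $|A|\le\Delta$.

b. While $|A|\ge100$ and operation is fine, make an attempt on a non-anchor item $c\in A$.

- If $c$ is cleared, delete it from $A$.
- If the attempt succeeds and there is no anchor, make $c$ the anchor.
- If it succeeds and there is an anchor $b$, choose $S\subseteq A\setminus\{b\}$ with $c\in S$ and $|S|=\lfloor|A|/6\rfloor$. Call $\mathrm{Ask}(S)$. If $S$ is clean, delete it from $A$. Otherwise replace $A$ by $S$, call $\mathrm{Ask}(\{b\})$, and make $c$ the anchor.

c. If $|A|<100$, ask about the non-anchor items one at a time. If one is defective, ask about the anchor and stop. If all are good, the anchor is identified, and we stop.

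d. Otherwise, operation is coarse. Ask about the anchor, if there is one, and stop if it is defective. While $|A|\ge20$, ask about $\lfloor|A|/5\rfloor$ items and keep the part known to be contaminated. Then ask about single items until a defective is found or $|A|=4$. In the latter case, use binary search.

Step c always has an anchor. Without one, reaching it would take more than $\Delta/5-100$ attempts, which Rule 1 b prevents.

All questions have $x_0\le1/4$, by Lemma 1 and (8):

- The set $S$ has probability at most $1/6+3.4/100+o(1)$.
- A non-anchor item in step c has probability at most $1/4.8+o(1)$.
- An anchor asked about in step b or c lies only in the clause of its mode, so its probability is $O(\rho)$.
- The questions in step d have probability at most $1/5+o(1)$.

The binary search in step d is a coarse step, by Lemma 1. At the end of the procedure all reservoirs have been returned, and the state is flat.

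Every success after the first multiplies $|A|$ by at most $0.85$. So, apart from recoveries and resets, Procedure 4 has $O(J)$ successful attempts and $O(J)$ calls of $\mathrm{Ask}$.

### 5.4 Supply of reservoirs and closing

The recoveries of one epoch make $O(K(JL+K))=O(BJ)$ calls. Their resets undo $O(KJ)$ tests. Hence
$$\text{an epoch has }O(BJ)\text{ successful attempts and calls of }\mathrm{Ask}.\tag{9}$$

Together with Rule 1 b, this shows that a kit lends a reservoir $O(BJ^2)$ times. The logarithms of the sizes of its supply cells therefore decrease by $O(BJ^3)=o(B\lambda)$ in total. So only $o(B)$ supply cells fall below $Q^{3/4}$, and none falls below $\sqrt Q$. At most $K+3=o(B)$ are in use at once. Thus a reservoir is always available.

Among the other cells of a kit, at most $K$ are replaced by increments. The rest keep size at least $Q/2$. So every cell meets the size requirement of Procedure 4.

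Call a cell *large* if it has at least $Q^{3/4}$ items. When closing begins, there is at least one cell, and at least half of the cells are large. This also holds in epoch 0, where nothing is borrowed before all $B$ supply cells exist.

**Procedure 5 (Closing).** Use coarse operation.

a. Assign a different large cell to each non-large cell. Finish the non-large cell with the assigned one as its reservoir.

b. List the remaining cells. Finish each one except the last, with the next as its reservoir.

c. Find a defective in the last cell $R$ by binary search. Find each of the $j$ remaining defectives by binary search among the open items.

Each reservoir serves at most two finishings here. Its size shrinks by a factor $2^{O(J^2)}$ and so stays above $\sqrt Q$.

Step c is a final step. If $j=0$, then $W=|R|$, and it takes $\lceil\log W\rceil$ tests. If $j\ge1$, then at most $Z$ items are open. Since $4\rho Z\le1$, its number $T$ of tests satisfies
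$$2^T\le2|R|(2Z)^j\le|R|\rho^{-j}\le W.$$

## 6 Evaluation of the number of tests

*Proof of Theorem 1.* The recursion (3) gives the value of the following game. A fair coin answers each split. An opponent then chooses one of the offered tests, and also chooses the outcome of each coarse step. A split is charged $3e$ and a coarse step $2^{2-J}$. The cost $C$ is the largest expected total charge.

The role of a split in the program, including whether it is exempt, is fixed before its coin is tossed. We prove three claims.

a. From its start, an epoch $g\ge1$ fails with probability at most $n^{-2}$.

b. From any configuration, the coarse part of the current epoch has expected charge at most $2^{-J+o(J)}$. The same holds for closing.

c. Every cost is at most $2^{-J+o(J)}$.

**a.** Failure by $K$ interruptions under Rule 1 a requires $K$ disjoint runs of $J$ positive answers among at most $B\ell^2$ non-exempt tests. This has probability at most
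$$(B\ell^2\,2^{-J})^K\le n^{-3}.$$

By (9), failure under Rule 1 b requires at least $BJ^2/2$ attempts, of which only $O(BJ)$ succeed. At most $K$ attempts are interrupted. Any other attempt succeeds when its two fair coins are positive. By the Chernoff bound, this failure has probability $e^{-\Omega(BJ^2)}\le n^{-3}$.

Before failure, attempts and calls of $\mathrm{Ask}$ use $O(BJ^3)=O(B\ell)$ tests. All other tests are pool splits or bisections. By Lemma 5, only $O(B\ell)$ of these are positive, including those undone by resets. Failure under Rule 1 c requires at least $B\ell^2/2$ such tests. Its probability is $e^{-\Omega(B\ell^2)}\le n^{-3}$.

Adding the three bounds proves a.

**b.** Such a stretch has $O(BJ)$ coarse steps. By Lemma 5, it has $O(B\ell)$ splits with a positive answer, and hence $O(B\ell)$ splits in expectation. Every charge is $O(2^{-J})$, and $B\ell=2^{o(J)}$.

**c.** Every completed epoch $g\ge2$ identifies a defective, so there are at most $d+3\le n$ epochs. Their fine splits are charged at most $3n^{-2}\cdot nB\ell^2$ in total.

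By b, the coarse part of the current epoch and the closing procedure contribute at most $2^{-J+o(J)}$. By a and b, the coarse parts of later epochs contribute at most $n^{-1}$. This proves c.

Lemma 2 now applies, and it yields a deterministic strategy that is valid for every defective set. By (1) and c,
$$\log\big(W_0(1+C)\big)\le\log\binom nd+O(\rho)+2^{-J+o(J)}\le\log\binom nd+\varepsilon_n.$$
Taking the ceiling gives the upper bound. The lower bound is the counting bound. ∎

*Proof of Corollary 1.* For large $N$, Theorem 1 applies to every $n\in[N,2N]$. Its two bounds agree unless $\log\binom nd$ is within $\varepsilon_N$ of an integer.

As $n$ runs through this interval, $\log\binom nd$ increases in steps between $d/(2N)$ and $2d/N$. So $O(d)$ integers are relevant, and each accounts for $O(\varepsilon_NN/d+1)$ values of $n$. The number of exceptions is $O(\varepsilon_NN+d)=o(N)$. ∎

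## 7 Conclusions

For $d\le n\,2^{-(\log n)^{4/5}}$ and large $n$, the number $M(d,n)$ is either the counting bound or one more. It equals the counting bound for almost all $n$. The excess linear in $d$ in earlier strategies is therefore avoidable in this range. Modes pass the unused part of each test to another defective, and virtual costs reserve in advance the tests needed for rare runs of answers.

Three questions remain. The theorem does not decide between the two values when $\log\binom nd$ lies at or just below an integer. It does not cover $d$ proportional to $n$. Finally, the construction needs extremely large $n$, and we do not know a comparable strategy for practical sizes.

## References

[1] D.-Z. Du and F. K. Hwang, *Combinatorial Group Testing and Its Applications*, 2nd ed., World Scientific, 2000.

[2] M. Aldridge, O. Johnson and J. Scarlett, "Group testing: an information theory perspective," *Found. Trends Commun. Inf. Theory*, vol. 15, pp. 196–392, 2019.

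[3] M. Sobel and P. A. Groll, "Group testing to eliminate efficiently all defectives in a binomial sample," *Bell Syst. Tech. J.*, vol. 38, 1959.

[4] F. K. Hwang, "A method for detecting all defective members in a population by group testing," *J. Amer. Statist. Assoc.*, vol. 67, 1972.

[5] A. Allemann, "An efficient algorithm for combinatorial group testing," in *Information Theory, Combinatorics, and Search Theory*, LNCS 7777, Springer, 2013.

[6] G. J. Chang and F. K. Hwang, "A group testing problem on two disjoint sets," *SIAM J. Algebraic Discrete Methods*, vol. 2, 1981.

[7] C. Deppe and V. S. Lebedev, "Group testing problem with two defectives," *Probl. Inf. Transm.*, vol. 49, 2013.

[8] G. J. Chang, F. K. Hwang and S. Lin, "Group testing with two defectives," *Discrete Appl. Math.*, vol. 4, 1982.

[9] I. S. Sergeev, "On the asymptotic complexity of sorting," ECCC Report TR20-096, 2020.

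[10] H. Yamamoto, M. Tsuchihashi and J. Honda, "Almost instantaneous fixed-to-variable length codes," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[11] R. Sugiura, M. Nishino, N. Yasuda, Y. Kamamoto and T. Moriya, "Optimal construction of N-bit-delay almost instantaneous fixed-to-variable-length codes," arXiv:2311.02797, 2023.

[12] E. M. Wright, "Prouhet's 1851 solution of the Tarry–Escott problem of 1910," *Amer. Math. Monthly*, vol. 66, 1959.
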